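\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\RV}{\mathrm{RV}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hJ}{\widehat{J}}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\Large\bf Criteria for stable fluctuation scaling limits of jumping-in diffusions with small or large jumps}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give necessary and sufficient conditions for stable fluctuations of the inverse local times and occupation times of jumping-in diffusions. They cover every speed measure when the jumps are small, and every jumping-in measure when the speed measure varies regularly. For general pairs we find the order of the normalization and show that the criterion fails in both directions. Necessity can fail even for an exact power law of jumps; the example bifurcates from a Bessel process.
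\end{abstract}

\section{Introduction}

Let $m$ and $j$ be Radon measures on $(0,\infty)$, where $m$ has full support. The {\it jumping-in diffusion} $X_{m,j}$ moves in $(0,\infty)$ with generator $\frac{d}{dm}\frac{d^+}{dx}$ and leaves the origin by jumps of intensity $j$. Set
\[
M(x)=\int_{(0,x]}y\,m(dy),\qquad J(x)=\int_0^\infty (x\wedge y)\,j(dy),\qquad \hJ(x)=\frac{J(x)}{x}.
\]
The Feller--It\^o condition for the existence of $X_{m,j}$ (see \cite[Section 5]{YY}) can be written as
\begin{equation}
j(0,1)=\infty,\qquad J(1)<\infty,\qquad \int_{(0,1]}J\,dm<\infty, \tag{C}
\end{equation}
and it is assumed throughout. It implies that $M$ is finite. Let $P_x$ be the law of the diffusion started at $x$ and stopped at the hitting time $T_0$ of $0$. The inverse local time $\eta$ of $X_{m,j}$ at $0$ is the driftless subordinator whose L\'evy measure has the tail
\[
\Pi(t)=\int_0^\infty P_x(T_0>t)\,j(dx).
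\]
The process is positive recurrent when $b:=E\eta(1)=\int J\,dm$ is finite.

For $\alpha\in(0,2)$, let $S$ be a stable process with L\'evy measure $\alpha s^{-1-\alpha}ds$ on $(0,\infty)$, centered if $\alpha>1$. We ask for which pairs $(m,j)$ there are functions $a>0$ and $c$ such that
\begin{equation}\label{L}
\frac{\eta(\gamma t)-c(\gamma)t}{a(\gamma)}\xrightarrow[\gamma\to\infty]{d}S(t)\quad\text{on }\bD,
\end{equation}
where $\bD$ is the Skorokhod space with the $J_1$-topology. If $\alpha>1$, then \eqref{L} forces $b<\infty$, and one may take $c(\gamma)=b\gamma$. We ask the same question for occupation times.

We write $\RV_\rho$ for the class of functions varying regularly at $\infty$ with index $\rho$. The notation $g\asymp h$ means that $g/h$ is eventually bounded away from $0$ and $\infty$.

\subsection{Previous studies on jumping-in diffusions}

The closest result is the following. It carries a theorem of Kasahara and Watanabe \cite{KW06} over to processes with jumps.

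\begin{Thm}[{Yamato and Yano \cite[Theorem 6.4]{YY}}]\label{YYthm}
Let $\alpha\in(1,2)$, and assume that
\begin{enumerate}
\item $\int_0^1m(x,1]^2dx<\infty$,
\item $m(x,\infty)\sim(\alpha-1)^{-1}x^{1/\alpha-1}K(x)$ with $K\in\RV_0$,
\item $\kappa:=\int_0^\infty x\,j(dx)<\infty$.
\end{enumerate}
Then
\begin{equation}\label{YYlim}
\frac{\eta(\gamma t)-b\gamma t}{\gamma^{1/\alpha}K(\gamma)}\xrightarrow[\gamma\to\infty]{d}S\Big(\frac{\alpha^{\alpha-1}}{\Gamma(\alpha)}\kappa t\Big)\quad\text{on }\bD.
\end{equation}
\end{Thm}

The same paper has versions for $\alpha\le1$ and $\alpha=2$, and it derives finite-dimensional limits for occupation times. Large jumps have been studied when $m(x,\infty)\in\RV_{1/\nu-1}$ and $j(x,\infty)\in\RV_{-\beta}$, under additional technical conditions. Yano \cite{Y08} treated $\nu\beta<1$, and Yamato \cite{Y22} obtained Brownian limits for $\nu\ge2$ and $\nu\beta=2$. These results give sufficient conditions, and they do not cover large jumps with $1\le\nu\beta<2$.

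\subsection{Previous studies on converse theorems}

For diffusions without jumps, regular variation of the spectral function is equivalent to a regular variation property of the string. See Kasahara \cite{K75,K12}, Kasahara and Watanabe \cite{KW10} and Kotani \cite{Ko13}, and see Kasahara \cite{K16} for tails of hitting times. These converses rely on the fact that a spectral measure determines its string. In our problem the single function $\Pi$ mixes two unknown measures.

\subsection{Main results}

Our criteria use the non-increasing function
\[
f(t)=\hJ(M^{-1}(t)),\qquad M^{-1}(t)=\inf\{x:M(x)\ge t\},
\]
where $\hJ(\infty)=0$, and the constants
\[
C_{\alpha,\nu}=\frac{\nu^\alpha\,\Gamma(\nu+1-\alpha)}{\Gamma(\nu+1)}\quad(\alpha\le\nu<\infty),\qquad C_{\alpha,\infty}=1.
\]
Each alternative in the following condition restricts only one of the two measures:
\begin{equation}
J\text{ varies slowly at }\infty,\quad\text{or}\quad M\text{ varies regularly at }\infty. \tag{H}
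\end{equation}

\begin{Thm}\label{main}
Let $\alpha\in(0,2)$ and assume {\rm(H)}. Then \eqref{L} holds for some $a$ and $c$ if and only if $f\in\RV_{-\alpha}$. In that case $M\in\RV_{1/\nu}$ for some $\nu\in[\alpha,\infty]$,
\begin{equation}\label{tail}
\Pi(t)\sim C_{\alpha,\nu}f(t)\quad(t\to\infty),
\end{equation}
and the possible normalizations are those with $C_{\alpha,\nu}\gamma f(a(\gamma))\to1$.
\end{Thm}

If $J\in\RV_0$, the criterion reads $M\in\RV_{1/\alpha}$. If $M\in\RV_{1/\nu}$ with $\nu<\infty$, it reads $J\in\RV_{1-\alpha/\nu}$; this includes the missing range of large jumps. By Karamata's theorem, condition (ii) of Theorem \ref{YYthm} is equivalent to $M(x)\sim x^{1/\alpha}K(x)$. Since $J(\infty)=\kappa$, we obtain the following.

\begin{Cor}
Let $\alpha\in(1,2)$ and $\kappa<\infty$. Then \eqref{L} holds for some $a$ and $c$ if and only if condition {\rm(ii)} of Theorem \ref{YYthm} holds for some $K$. In that case \eqref{YYlim} holds, with no need for condition {\rm(i)}.
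\end{Cor}

A {\it bilateral} jumping-in diffusion $X$ is obtained by superposing independent excursion point processes of $X_{m_+,j_+}$ and $-X_{m_-,j_-}$. Objects attached to the two pairs carry the subscripts $\pm$. Let $A(t)=\int_0^t1_{(0,\infty)}(X_s)ds$.

\begin{Thm}\label{occ}
Let $\alpha\in(1,2)$. Assume that both pairs satisfy {\rm(H)} and that $b:=b_++b_-<\infty$. Put $p=b_+/b$. Let $a>0$ be measurable, let $c_\pm>0$, and let $S_\pm$ be independent copies of $S$. For the convergence
\begin{equation}\label{occlim}
\frac{A(\gamma t)-p\gamma t}{a(\gamma)}\xrightarrow[\gamma\to\infty]{}S^*(t):=(1-p)S_+(c_+t/b)-pS_-(c_-t/b),
\end{equation}
the following are equivalent:
\begin{enumerate}
\item \eqref{occlim} holds for the finite-dimensional distributions;
\item \eqref{occlim} holds in law in the $M_1$-topology;
\item $f_\pm\in\RV_{-\alpha}$ and $C_{\alpha,\nu_\pm}\gamma f_\pm(a(\gamma))\to c_\pm$, with $\nu_\pm$ as in Theorem \ref{main}.
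\end{enumerate}
\end{Thm}

Here $M_1$ cannot be replaced by $J_1$, because $A$ is continuous.

It is natural to ask whether (H) can be dropped. For the order of magnitude it can.

\begin{Thm}\label{order}
Let $(m,j)$ be any pair satisfying {\rm(C)}, and let $R$ vary regularly. Then $\Pi\asymp R$ if and only if $f\asymp R$. In particular, \eqref{L} implies $\gamma f(a(\gamma))\asymp1$.
\end{Thm}

For the criterion itself it cannot. Moreover, slow variation of $J$ in (H) cannot be weakened to regular variation.

\begin{Thm}\label{counter}
Let $\alpha\in(1,2)$.
\begin{enumerate}
\item There is a pair satisfying {\rm(C)} such that $f(t)=t^{-\alpha}$ for $t\ge1$, but \eqref{L} fails for all $a$ and $c$.
\item There are $\nu>2\alpha+3/2$, a non-constant positive periodic $C^1$-function $q$, and a pair satisfying {\rm(C)} with
\[
m(dx)=x^{1/\nu-2}q(\log x)\,dx\ \text{ on }(0,\infty),\qquad j(dx)=x^{-1-\alpha/\nu}dx\ \text{ on }(1,\infty),
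\]
such that $\Pi(t)=c_0t^{-\alpha}+O(t^{-2})$ for some $c_0>0$. Thus \eqref{L} holds with $a(\gamma)=(c_0\gamma)^{1/\alpha}$, although neither $M$ nor $f$ varies regularly.
\end{enumerate}
\end{Thm}

The values of $\nu$ obtained in (ii) are close to $2\alpha+3/2$. We do not determine all the values for which such an example exists.

\subsection{Strategy for the proofs}

We work with $\Pi$ instead of the Laplace exponent. A Green function identity expresses averages of $\Pi$ as averages of $f$, with an integrand bounded by $\Pi$ itself. This bound makes assumptions near the origin unnecessary. If $M$ varies regularly, the averaging kernel converges to an injective one; here we use Brownian local times, as in \cite{KW06}. If $J$ varies slowly, we eliminate $j$ by a comparison argument and apply a theorem of Kotani.

For Theorem \ref{counter} (ii), we attach to each small log-periodic perturbation of a Bessel speed measure a jumping-in measure for which $\Pi$ is an exact power. Asking this measure to be a power as well gives a nonlinear equation. Its linearization degenerates at certain high frequencies, and a Lyapunov--Schmidt reduction, as in Hopf bifurcation, produces a non-trivial solution.

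\subsection{Outline of the paper}

Section \ref{s2} contains the basic estimates and the proof of Theorem \ref{order}. Sections \ref{s3} and \ref{s4} prove Theorem \ref{main}, and Section \ref{s5} proves Theorem \ref{occ}. In Section \ref{s6} we study log-periodic speed measures, and in Section \ref{s7} we prove Theorem \ref{counter}. The linearization is computed in Appendix \ref{app}. Standard facts on regular variation are taken from \cite{BGT}.

\section{Estimates for the L\'evy measure}\label{s2}

We use the classical description of stable domains of attraction (see \cite[Chapter XVII]{Fe} and \cite[Chapter 15]{Kal}). Given $a$, the convergence \eqref{L} holds for some $c$ if and only if $\gamma\Pi(a(\gamma)s)\to s^{-\alpha}$ for all $s>0$. Equivalently,
\begin{equation}\label{DA}
\Pi\in\RV_{-\alpha}\quad\text{and}\quad\gamma\Pi(a(\gamma))\to1.
\end{equation}

Under $P_x$ we may write $T_0=\int L(y)\,m(dy)$. Here $L$ is the total local time of a Brownian motion started at $x$ and killed at $0$, normalized so that Kac's formula reads
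\begin{equation}\label{Kac}
E_xL(y)=x\wedge y,\qquad E_x[L(y)L(z)]=(x\wedge y+x\wedge z)(y\wedge z).
\end{equation}
The time $T^{(r)}$ spent in $(0,r]$ before $T_0$ therefore satisfies
\begin{equation}\label{mom}
E_xT^{(r)}=\int_{(0,r]}(x\wedge y)\,m(dy),\qquad E_x[(T^{(r)})^2]\le2M(r)E_xT^{(r)}.
\end{equation}
Put $p_t(x)=P_x(T_0>t)$.

\begin{Prop}
For $x,y,\eps>0$ and $0<s<t$ we have
\begin{gather}
p_t(y)\ge(1\wedge y/x)\,p_t(x),\qquad \hJ(x)p_t(x)\le\Pi(t),\label{comp}\\
\int_s^t\Pi(r)dr=\int P_y(s<T_0\le t)\hJ(y)\,dM(y),\label{green}\\
\int P_y(s<T_0\le t)\,dM(y)\le t-s,\label{mass}\\
\hJ(x)\le8\Pi(M(x)/2),\qquad f(2t)\le8\Pi(t),\label{lower}\\
\Pi(2t)\le\eps\Pi(t)+f(\eps t).\label{upper}
\end{gather}
\end{Prop}

\begin{proof}
Starting from $y$, the diffusion hits $x$ before $0$ with probability $1\wedge y/x$. This gives the first inequality of \eqref{comp}, and integration against $j(dy)$ gives the second. By the Markov property,
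\[
\int(x\wedge y)P_y(s<T_0\le t)\,m(dy)=E_x\int_0^{T_0}1_{\{s<T_0-r\le t\}}dr=\int_s^tp_r(x)dr.
\]
Integrating against $j(dx)$ gives \eqref{green}, and letting $x\to\infty$ gives \eqref{mass}.

By \eqref{mom} with $r=x$ and the Paley--Zygmund inequality, $p_{M(x)/2}(x)\ge1/8$. Together with \eqref{comp} and $M(M^{-1}(2t))\ge2t$, this proves \eqref{lower}; the case $M^{-1}(2t)=\infty$ is trivial.

Finally, apply \eqref{green} to $(t,2t]$ and substitute $y=M^{-1}(w)$. The left side is at least $t\Pi(2t)$. The range $w\le\eps t$ contributes at most $\eps t\Pi(t)$, by \eqref{comp}. The rest contributes at most $tf(\eps t)$, by \eqref{mass}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{order}]
Suppose $\Pi\asymp R$. Then $f=O(R)$ by \eqref{lower}. Choose $\eps$ so that $\eps\Pi(t)\le\Pi(2t)/2$ for large $t$. Then \eqref{upper} gives $f(\eps t)\ge\Pi(2t)/2$, so $f\asymp R$.

Suppose $f\asymp R$. Then $R=O(\Pi)$ by \eqref{lower}. For small $\eps$, \eqref{upper} shows that $h=\Pi/R$ satisfies $h(2t)\le h(t)/2+C$ for large $t$. Since $h$ is locally bounded on a half line, it is bounded there. The last assertion follows from \eqref{DA}.
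\end{proof}

\section{The case: $M$ varies regularly}\label{s3}

Let $Z_\nu=\nu/\mathbf g_\nu$, where $\mathbf g_\nu$ is a standard gamma variable of shape $\nu$, and let $Z_\infty=1$. Then
\begin{equation}\label{Zmom}
E[Z_\nu^{-1}]=1,\qquad E[Z_\nu^{\alpha-1}]=C_{\alpha,\nu}.
\end{equation}
If $M(x)=x^{1/\nu}$, the $1/\nu$-th power of the diffusion is a squared Bessel process of dimension $2-2\nu$ run at speed $1/(2\nu)$. In this case (see \cite{GY})
\begin{equation}\label{bessel}
T_0\overset{d}{=}x^{1/\nu}Z_\nu\quad\text{under }P_x.
\end{equation}

\begin{Def}
A sequence $t_n\to\infty$ is {\it of type} $\nu\in(0,\infty)$ if there are $x_n$ such that $M(x_nv)/t_n\to v^{1/\nu}$ for all $v>0$. If $M$ is unbounded and slowly varying, every sequence $t_n\to\infty$ is said to be of type $\infty$.
\end{Def}

If $M\in\RV_{1/\nu}$ is unbounded, then every sequence $t_n\to\infty$ is of type $\nu$.

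\begin{Prop}\label{hit}
Let $(t_n)$ be of type $\nu\in(0,\infty]$ and let $u>0$. Then the law of $T_0/t_n$ under $P_{M^{-1}(t_nu)}$ converges to that of $uZ_\nu$.
\end{Prop}

\begin{proof}
Put $y_n=M^{-1}(t_nu)$ and $\mu_n(0,v]=M(y_nv)/(t_nu)$. By Brownian scaling, $T_0/(t_nu)$ has the law of $\int v^{-1}L(v)\mu_n(dv)$ under $P_1$. The function $v^{-1}L(v)$ is continuous on $(0,\infty)$ and vanishes for large $v$. By \eqref{Kac}, on $(0,1]$ it has mean $1$ and covariance $v/w$ for $v\le w$.

If $\nu<\infty$, then $y_n/x_n\to u^\nu$, so $\mu_n(0,v]\to v^{1/\nu}$. The integral over $(\eps,\infty)$ converges almost surely, and the mean of the remaining part tends to $\eps^{1/\nu}$. Hence the integral converges in probability to $\int v^{-1}L(v)\,d(v^{1/\nu})$, and \eqref{bessel} applies.

If $\nu=\infty$, then $M(y_n/2)<t_nu\le M(y_n)$ gives $\mu_n(0,v]\to1$ for each $v>0$. So the integral over $(1,\infty)$ tends to $0$ almost surely. The integral over $(0,1]$ has mean tending to $1$ and variance at most
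\[
2\mu_n(0,1]\Big(\eps\mu_n(0,1]+\sup_{w\le1}\mu_n(\eps w,w]\Big)\qquad(0<\eps<1).
\]
The supremum tends to $0$, because $M$ is slowly varying and unbounded. So the variance tends to $0$.
\end{proof}

\begin{Prop}\label{seq}
Suppose $\Pi\asymp f\asymp R$ with $R\in\RV_{-\alpha}$, and let $(t_n)$ be of type $\nu$. Then $\nu\ge\alpha$, and the following are equivalent:
\begin{enumerate}
\item $f(t_nu)/R(t_n)\to u^{-\alpha}$ for all $u>0$;
\item $\Pi(t_nu)/R(t_n)\to C_{\alpha,\nu}u^{-\alpha}$ for all $u>0$.
\end{enumerate}
\end{Prop}

\begin{proof}
By Helly's theorem, every subsequence has a further one along which $f(t_n\cdot)/R(t_n)\to f_*$ and $\Pi(t_n\cdot)/R(t_n)\to\Pi_*$ pointwise. Both limits are monotone and lie between positive multiples of $u^{-\alpha}$. The function $fM^{-1}=J\circ M^{-1}$ is non-decreasing. If $\nu<\infty$, then so is $u^\nu f_*(u)$, whence $\nu\ge\alpha$.

Fix $0<s<t$ and put $k_n(u)=P_{M^{-1}(t_nu)}(s<T_0/t_n\le t)$. By \eqref{green},
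\[
\int_s^t\frac{\Pi(t_nr)}{R(t_n)}dr=\int_0^\infty k_n(u)\frac{f(t_nu)}{R(t_n)}du.
\]
Proposition \ref{hit} gives $k_n(u)\to k(u):=P(s<uZ_\nu\le t)$ for almost every $u$. By \eqref{mass} and \eqref{Zmom}, $\int k_n\le t-s=\int k$. So $k_n\to k$ in $L^1$, by the lemmas of Fatou and Scheff\'e. This allows us to pass to the limit on $u\ge1$. On $u<1$ the integrand is at most $\Pi(t_ns)/R(t_n)$ by \eqref{comp}, so bounded convergence applies. Thus $\int_s^t\Pi_*=\int kf_*$ for all $s<t$, that is,
\[
\Pi_*(r)=E[Z_\nu^{-1}f_*(r/Z_\nu)]\quad\text{for almost every }r.
\]
By \eqref{Zmom}, this transform sends $u^{-\alpha}$ to $C_{\alpha,\nu}r^{-\alpha}$. It is also injective. Indeed, it is the identity if $\nu=\infty$, and otherwise it equals
\[
\frac{\nu^\nu}{\Gamma(\nu)r^{\nu+1}}\int_0^\infty e^{-\nu u/r}u^\nu f_*(u)du,
\]
so uniqueness of Laplace transforms applies. The equivalence follows.
\end{proof}

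\begin{proof}[Proof of Theorem \ref{main} when $M$ varies regularly]
If $f$ or $\Pi$ belongs to $\RV_{-\alpha}$, then $f\asymp\Pi$ by Theorem \ref{order}. In particular $f>0$, so $M$ is unbounded. Proposition \ref{seq} applies to every sequence $t_n\to\infty$ and gives $\nu\ge\alpha$. Taking $R=f$ or $R=\Pi/C_{\alpha,\nu}$, respectively, we get \eqref{tail}. It remains to use \eqref{DA}.
\end{proof}

\section{The case: $J$ varies slowly}\label{s4}

Suppose for the moment that $\int_0^1m(x,1]^2dx<\infty$. By \eqref{comp}, the limit
\[
N_m(t)=\lim_{x\downarrow0}p_t(x)/x
\]
exists and is a supremum. Let $H_m$ and $\sigma$ be the spectral characteristic function and the spectral measure of the dual string, that is, of the inverse of a distribution function of $m$. By \cite[Section 2 and Proposition 4.4]{YY} and monotone convergence,
\[
\int_0^\infty(e^{-\lambda t}-e^{-t})N_m(t)dt=H_m(\lambda)-H_m(1)=\int\Big(\frac1{\xi+\lambda}-\frac1{\xi+1}\Big)\sigma(d\xi).
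\]
Hence $N_m(t)=\int e^{-t\xi}\sigma(d\xi)<\infty$.

The following is Kotani's inverse continuity theorem \cite[Section 4]{Ko13} with the weight $\phi(t)=t$, combined with his uniqueness theorem \cite[Theorem 1]{Ko13}. We apply them to dual strings. They give convergence up to translations, and a translation of the dual string does not change the measure $m$.

\begin{Thm}[Kotani]\label{Kotani}
Let $m_n$ and $m_*$ be speed measures satisfying the square integrability condition above. If $N_{m_n}\to N_{m_*}$ pointwise and $\sup_n\int_0^1tN_{m_n}(t)dt<\infty$, then $m_n\to m_*$ vaguely on $(0,\infty)$.
\end{Thm}

\begin{proof}[Proof of Theorem \ref{main} when $J$ varies slowly]
By Section \ref{s3}, it is enough to show that each of $f\in\RV_{-\alpha}$ and $\Pi\in\RV_{-\alpha}$ implies $M\in\RV_{1/\alpha}$. The function $\hJ\in\RV_{-1}$ is a decreasing bijection of $(0,\infty)$. Since $M^{-1}=\hJ^{-1}\circ f$, the first implication is clear. Assume $\Pi\in\RV_{-\alpha}$.

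Step 1: We may suppose that $m$ is Lebesgue measure on $(0,1]$. Indeed, this replacement preserves (C) and changes $M$ by a constant on $[1,\infty)$. On a given Brownian path, it changes only the part $T^{(1)}$ of $T_0$. For both measures, \eqref{mom} gives
\[
\int E_x[(T^{(1)})^2]\,j(dx)\le2M(1)\int_{(0,1]}J\,dm<\infty.
\]
For each $\eps\in(0,1)$, the new tail thus lies between $\Pi((1+\eps)t)-O(t^{-2})$ and $\Pi((1-\eps)t)+O(t^{-2})$. As $\alpha<2$, it is asymptotic to $\Pi$.

Step 2: Write $N=N_m$ and define $x_t$ by $\hJ(x_t)=\Pi(t)$, so that $t\mapsto x_t$ is in $\RV_\alpha$. We show that $h(t):=x_tN(t)\to1$.

Integrating $p_t(y)\le1\wedge yN(t)$ against $j$ gives $\Pi(t)\le\hJ(1/N(t))$. Hence $h\ge1$. For $y<x$, let $T_x$ be the hitting time of $x$. The Markov property gives
\[
p_{t+2s}(y)\le\frac yxp_t(x)+P_y(T_0\wedge T_x>2s)\le\frac yxp_t(x)+p_s(y)p_s(x).
\]
Divide by $y$, let $y\downarrow0$, and use \eqref{comp}:
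\[
N(t+2s)\le\frac{\Pi(t)}{J(x)}+N(s)\frac{\Pi(s)}{\hJ(x)}.
\]
Take $s=\eps t$ and $x=\delta x_t$. Since $J$ varies slowly, as $t\to\infty$ we get
\[
h((1+2\eps)t)\le(1+o(1))(1+2\eps)^\alpha\big(1+\delta\eps^{-2\alpha}h(\eps t)\big).
\]
With $\delta$ small, this shows that the locally bounded function $h$ is bounded near $\infty$. Now take the upper limit, and let $\delta\to0$ and then $\eps\to0$. We obtain $\limsup h\le1$.

Step 3: Let $m_t$ be the speed measure with $\int_{(0,v]}y\,m_t(dy)=M(x_tv)/t$. By scaling, Step 2 and Karamata's theorem,
\[
N_{m_t}(s)=x_tN(ts)\to s^{-\alpha},\qquad\int_0^1sN_{m_t}(s)ds\to\frac1{2-\alpha}.
\]
Define $m_*$ by $\int_0^vy\,m_*(dy)=c_*v^{1/\alpha}$, where $(\alpha c_*)^\alpha=\Gamma(\alpha+1)$. By \eqref{bessel}, $N_{m_*}(s)=s^{-\alpha}$. Theorem \ref{Kotani} now gives
\[
\frac{M(vx_t)-M(\eps x_t)}t\to c_*(v^{1/\alpha}-\eps^{1/\alpha})\qquad(0<\eps<v).
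\]
By \eqref{lower}, $\limsup_tM(\eps x_t)/t\le2(8\eps)^{1/\alpha}$. Hence $M(vx_t)/t\to c_*v^{1/\alpha}$ for every $v>0$. It follows that $M^{-1}(t)\sim c_*^{-\alpha}x_t$, and so $M\in\RV_{1/\alpha}$.
\end{proof}

\section{Occupation times of bilateral jumping-in diffusions}\label{s5}

The direct part below follows the usual treatment of on-off processes; compare \cite[Section 7]{YY} and \cite{Wh}. The converse uses the arguments of Ottaviani and Anscombe.

\begin{proof}[Proof of Theorem \ref{occ}]
Put $W(t)=A(t)-pt$ and $\eta=\eta_++\eta_-$. The process $Y=(1-p)\eta_+-p\eta_-$ is a centered L\'evy process. The inverse $\ell$ of $\eta$ is continuous, and $b\ell(\gamma t)/\gamma\to t$ locally uniformly, almost surely. On $[\eta(u-),\eta(u)]$, the process $W$ moves linearly from $Y(u-)$ to $Y(u)$.

Step 1: Assume (iii). By Theorem \ref{main}, $Y(\gamma t/b)/a(\gamma)\to S^*(t)$ in law on $\bD$. The completed graphs of this process and of $W(\gamma t)/a(\gamma)$ are parametrized by
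\[
t\mapsto\big(b\ell(\gamma t)/\gamma,\,W(\gamma t)/a(\gamma)\big)\quad\text{and}\quad t\mapsto\big(t,\,W(\gamma t)/a(\gamma)\big),
\]
respectively. Their difference tends to $0$ locally uniformly, which gives (ii). Since $S^*$ has no fixed jumps, (ii) implies (i).

Step 2: Assume (i). Convergence of types gives $a\in\RV_{1/\alpha}$. Using also $|W(s)|\le s$, we see that
\[
d(K):=\limsup_{\gamma\to\infty}\sup_{s\le\gamma}P(|W(s)|\ge Ka(\gamma))\to0\quad(K\to\infty).
\]
Let $\tau=\inf\{u:|Y(u)|>2Ka(\gamma)\}$. The excursion point process starts afresh after $\tau$, and $W(\eta(\tau))=Y(\tau)$. Therefore
\[
P(\eta(\tau)\le\gamma)\inf_{s\le\gamma}P(|W(s)|<Ka(\gamma))\le P(|W(\gamma)|\ge Ka(\gamma)).
\]
Since $P(\eta(\gamma/2b)\le\gamma)\to1$, we get $\limsup_\gamma P(\tau\le\gamma/2b)\le d(K)/(1-d(K))$ for large $K$. Thus $\sup_{u\le\gamma}|Y(u)|/a(\gamma)$ is bounded in probability as $\gamma\to\infty$.

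Now $Y$ has stationary increments and $a(2\eps\gamma)/a(\gamma)\to(2\eps)^{1/\alpha}$. So the oscillation of $Y/a(\gamma)$ on $[\gamma/b-\eps\gamma,\gamma/b+\eps\gamma]$ tends to $0$ in probability, as $\gamma\to\infty$ and then $\eps\to0$. With probability tending to $1$, the interior of this interval contains $\ell(\gamma)$. Hence $(W(\gamma)-Y(\gamma/b))/a(\gamma)\to0$ in probability, and $Y(\gamma/b)/a(\gamma)\to S^*(1)$ in law. Convergence of the L\'evy measures gives $\gamma\Pi_\pm(a(\gamma)s)\to c_\pm s^{-\alpha}$ for $s>0$. Thus $\Pi_\pm\in\RV_{-\alpha}$, and Theorem \ref{main} yields (iii).
\end{proof}

\section{Eigenfunctions for log-periodic speed measures}\label{s6}

From now on $\alpha\in(1,2)$ is fixed, $\nu_0=2\alpha+3/2$, and
\[
(\nu,\theta)\in(\nu_0,\nu_0+1]\times[1,\infty).
\]
Let $e_n(\phi)=e^{in\phi}$. Let $\cA$ be the Banach algebra of functions $V=\sum_{n\in\mathbb Z}V_ne_n$ with the norm $\|V\|=\sum(1+|n|)|V_n|$. For real $V\in\cA$, we introduce a coordinate $\tau\in\mathbb R$ and a speed measure by
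\begin{equation}\label{string}
x(\tau)=\int_{-\infty}^\tau e^{\nu\sigma+V(\theta\sigma)}d\sigma,\qquad m(dx)=e^{(1-\nu)\tau-V(\theta\tau)}d\tau.
\end{equation}
The choice $V=0$ gives a Bessel process in natural scale.

\begin{Def}
For $c>0$, let $I_c$ be the operator on $\cA$ with $I_ce_n=e_n/(c+in\theta)$. For complex $V\in\cA$, define
\begin{gather*}
Q_0=I_\nu e^V,\qquad Q_k=I_{\nu+k}\big(e^VI_k(e^{-V}Q_{k-1})\big)\quad(k\ge1),\\
\Psi(y,\phi)=\sum_{k\ge0}(-y)^kQ_k(\phi),\qquad G(\sigma,\phi)=e^{\nu\sigma}\Psi(e^\sigma,\phi+\theta\sigma).
\end{gather*}
\end{Def}

The series converges because $\|Q_k\|\le e^{(2k+1)\|V\|}/(k!)^2$. Termwise differentiation in $\sigma$ gives
\begin{equation}\label{ode}
G''-\nu G'+e^\sigma G=v(\phi+\theta\sigma)G',\qquad v:=\theta V'.
\end{equation}
For real $V$ we have $x(\tau)=e^{\nu\tau}Q_0(\theta\tau)$. For $\xi>0$, the function
\[
\psi_\xi(x(\tau))=e^{\nu\tau}\Psi(\xi e^\tau,\theta\tau)
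\]
solves $\frac d{dm}\frac{d^+}{dx}\psi=-\xi\psi$ with $\psi(0)=0$ and $\psi^+(0)=1$. For $V=0$ we have $\Psi=\Gamma(\nu)u$, where $u$ is of Bessel type and has the classical Mellin transform $U$:
\begin{equation}\label{u}
u(y)=\sum_{k\ge0}\frac{(-y)^k}{k!\,\Gamma(\nu+k+1)},\qquad U(s):=\int_0^\infty y^{s-1}u(y)dy=\frac{\Gamma(s)}{\Gamma(\nu+1-s)}.
\end{equation}
The integral converges absolutely for $0<\operatorname{Re}s<\nu/2+1/4$. This strip contains $\alpha+1$, because $\nu>\nu_0$.

We need two estimates of van der Corput type.

\begin{Prop}
Let $l\in\{0,\pm1,\pm2\}$, $|\omega|\ge1$ and $\Theta(s)=2le^{s/2}+\omega s$. For $g\in C^1[0,\sigma]$ and $\delta>0$,
\begin{align}
\Big|\int_0^\sigma e^{i\Theta}g\,ds\Big|&\le C|\omega|^{-1/2}\Big(\sup|g|+\int_0^\sigma|g'|ds\Big),\label{osc1}\\
\Big|\int_0^\sigma e^{i\Theta}g\,ds\Big|&\le C|\omega|^{-1/2}\sup|g|+C_\delta|\omega|^{-1}\sup_se^{\delta s}|g'(s)|.\label{osc2}
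\end{align}
The constants do not depend on $\sigma$, $\omega$ or $g$.
\end{Prop}

\begin{proof}
The derivative $\Theta'=le^{s/2}+\omega$ is monotone. The set $D=\{|\Theta'|\le|\omega|^{1/2}/2\}$ is empty or an interval of length $O(|\omega|^{-1/2})$. Integrating by parts outside $D$, we bound the integral by
\[
C|\omega|^{-1/2}\sup|g|+\int_{[0,\sigma]\setminus D}\frac{|g'|}{|\Theta'|}ds.
\]
This proves \eqref{osc1}. For \eqref{osc2}, it suffices to show that $\int_{[0,\infty)\setminus D}e^{-\delta s}|\Theta'|^{-1}ds\le C_\delta/|\omega|$. This is clear on the set $\{|\Theta'|\ge|\omega|/2\}$. On the rest, $e^{s/2}$ and $|\Theta''|$ are comparable to $|\omega|$. Taking $\Theta'$ as the variable gives the bound $C_\delta|\omega|^{-1-2\delta}\log|\omega|$ there.
\end{proof}

Equation \eqref{ode} involves $V'$. The next proposition shows that integration in $y$ recovers the lost derivative.

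\begin{Prop}\label{reg}
Let $\cK$ be a compact set of parameters $(\nu,\theta)$, and put $\delta=\min_{\cK}(\nu-\nu_0)/4$. There is a ball about $0$ in $\cA$ on which, uniformly over $\cK$ and $\phi$,
\begin{equation}\label{decay}
|\Psi(y,\phi)|\le C(1+y)^{-\alpha-1-\delta},\qquad|G|+e^{-\sigma/2}|G'|\le Ce^{\nu\sigma/2}\qquad(y,\sigma\ge0).
\end{equation}
Moreover,
\[
\Phi(\phi):=\int_0^\infty\Psi(y,\phi)y^\alpha dy
\]
defines a holomorphic map $V\mapsto\Phi$ from this ball into $\cA$. It is bounded uniformly over $\cK$ and jointly continuous in $(\nu,\theta,V)$.
\end{Prop}

\begin{proof}
The range $y\le1$ is handled by the power series. We treat $y=e^\sigma\ge1$.

Step 1: For $v=0$, equation \eqref{ode} has the solutions $h_\pm=e^{\nu\sigma/2}H_\nu^{(1),(2)}(\rho)$, where $\rho=2e^{\sigma/2}$. Their Wronskian is a non-zero multiple of $e^{\nu\sigma}$. By Hankel's expansions \cite[Section 10.17]{NIST},
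\[
h_\pm=e^{(\nu/2-1/4)\sigma\pm i\rho}r_\pm,\qquad h_\pm'=e^{(\nu/2+1/4)\sigma\pm i\rho}\tilde r_\pm,
\]
where $r_\pm$, $\tilde r_\pm$ and their derivatives are bounded for $\sigma\ge0$, uniformly over $\cK$.

Define $w=(w_+,w_-)$ by $G=w_+h_++w_-h_-$ and $G'=w_+h_+'+w_-h_-'$. Then \eqref{ode} becomes
\begin{equation}\label{volt}
w=w(0,\cdot)+T_Vw,\qquad(T_Vw)(\sigma,\phi)=\int_0^\sigma v(\phi+\theta s)K(s)w(s,\phi)ds.
\end{equation}
Each entry of the matrix $K$ has the form $e^{il\rho}r$, with $l\in\{0,\pm2\}$ and with $r,r'$ bounded. The initial value $w(0,\cdot)$ is a linear function of
\[
G(0,\cdot)=\Psi(1,\cdot),\qquad G'(0,\cdot)=e^V\Big(1+\sum_{k\ge1}(-1)^kI_k(e^{-V}Q_{k-1})\Big).
\]
Both belong to $\cA$ and are holomorphic in $V$.

Step 2: For $g\in C^1([0,\infty);\mathbb C^2)$ with $|g|+|g'|=o(e^{\delta\sigma})$, put
\[
|g|_n=\sup_{\sigma\ge0}e^{-\delta\sigma}\big((1+|n|)^{1/2}|g(\sigma)|+|g'(\sigma)|\big).
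\]
Let $\cE$ be the Banach space of sums $\sum_ng_n(\sigma)e_n(\phi)$ with the norm $\sum_n|g_n|_n$. It contains $w(0,\cdot)$, regarded as constant in $\sigma$. We have
\[
T_V(ge_n)=\sum_{k\ne0}ik\theta V_k\,\tilde g_k\,e_{k+n},\qquad\tilde g_k(\sigma)=\int_0^\sigma e^{ik\theta s}K(s)g(s)ds.
\]
Clearly $|\tilde g_k'|\le Ce^{\delta\sigma}|g|_n$. Estimating once by absolute values and once by \eqref{osc1}, we find
\[
|\tilde g_k(\sigma)|\le Ce^{\delta\sigma}|g|_n\min\{(1+|n|)^{-1/2},|k|^{-1/2}\}.
\]
Hence $|\tilde g_k|_{k+n}\le C|g|_n$, and $T_V$ has norm at most $C\|V\|$ on $\cE$. For small $V$, the Neumann series solves \eqref{volt} in $\cE$, and the solution is bounded and holomorphic in $V$. In particular $|w|\le Ce^{\delta\sigma}$. This gives \eqref{decay}, since $\nu/2+1/4\ge\alpha+1+2\delta$ and $\delta\le1/4$.

Step 3: Write $w=\sum_n(g_{n,+},g_{n,-})e_n$. We have $\Psi(e^\sigma,\phi)=e^{-\nu\sigma}G(\sigma,\phi-\theta\sigma)$. So the $n$-th Fourier coefficient of $\int_1^\infty\Psi y^\alpha dy$ is
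\[
\sum_\pm\int_0^\infty e^{i(\pm\rho-n\theta\sigma)}\,e^{-(\nu-\nu_0)\sigma/2}r_\pm(\sigma)g_{n,\pm}(\sigma)\,d\sigma.
\]
The factor multiplying the oscillating exponential is at most $C(1+|n|)^{-1/2}e^{-\delta\sigma}|g_n|_n$. Its derivative is at most $Ce^{-\delta\sigma}|g_n|_n$. By \eqref{osc2}, or directly if $n=0$, the coefficient is at most $C|g_n|_n/(1+|n|)$. Thus the integral is the image of $w$ under a bounded linear map $\cE\to\cA$.

Finally, all the operators used are bounded uniformly over $\cK$. They are also strongly continuous in $(\nu,\theta)$. It suffices to check this on single Fourier modes, where it follows from dominated convergence and the $o(e^{\delta\sigma})$ condition. Hence $\Phi$ is continuous in $(\nu,\theta)$ for fixed $V$. Cauchy's estimates then give joint continuity.
\end{proof}

At $V=0$, the functions $Q_0=1/\nu$ and $\Phi=\Gamma(\nu)U(\alpha+1)$ are positive constants. We shrink the ball so that $\log Q_0$ and $\log\Phi$ are defined by power series and bounded in $\cA$. In particular, $\Phi>0$ for real $V$.

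\begin{Prop}\label{exact}
Let $V$ be real and in this ball, and let $m$ be given by \eqref{string}. Define
\[
j_V(dx)=\Phi(\theta\tau)e^{-V(\theta\tau)}e^{-\alpha\tau}d\tau.
\]
Then $E_x[T_0^2]\le Cx^{2/\nu}$ for all $x>0$, and $\int p_t\,dj_V=\Gamma(\alpha)t^{-\alpha}$ for all $t>0$.
\end{Prop}

\begin{proof}
Up to bounded factors, $x=e^{\nu\tau}$ and $dm=e^{(1-\nu)\tau}d\tau$. Since $\nu>2$, formula \eqref{Kac} gives $E_x[T_0^2]\le Ce^{2\tau}$.

Let $g(x)=E_xe^{-\lambda T_0}$ with $\lambda>0$. Then $dg^+=\lambda g\,dm$ and $|g^+|\le\lambda m(x,\infty)\le C\lambda e^{(1-\nu)\tau}$. The Wronskian $g\psi_\xi^+-g^+\psi_\xi$ tends to $1$ at $0$. By \eqref{decay}, it tends to $0$ at $\infty$, and $\psi_\xi\in L^1(m)$. Its differential is $-(\lambda+\xi)g\psi_\xi\,dm$. Hence $\int g\psi_\xi\,dm=1/(\lambda+\xi)$. By Laplace inversion, $\int P_x(T_0\in dt)\psi_\xi(x)m(dx)=e^{-\xi t}dt$, so
\[
\int p_t\psi_\xi\,dm=e^{-\xi t}/\xi.
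\]
Multiply by $\xi^\alpha$ and integrate over $\xi>0$. The right side gives $\Gamma(\alpha)t^{-\alpha}$. On the left side, $\big(\int\psi_\xi\xi^\alpha d\xi\big)dm=dj_V$. Fubini's theorem applies, because
\[
\Big(\int|\psi_\xi|\xi^\alpha d\xi\Big)dm\le Ce^{-\alpha\tau}d\tau,\qquad p_t(x(\tau))\le1\wedge Ct^{-2}e^{2\tau}.\qedhere
\]
\end{proof}

\section{Counterexamples}\label{s7}

\subsection{The criterion is not sufficient in general}

\begin{proof}[Proof of Theorem \ref{counter} {\rm(i)}]
The function $\nu\mapsto C_{\alpha,\nu}$ is analytic. It is not constant, since $C_{\alpha,\alpha}>1$ and its limit at $\infty$ is $1$. Choose $\varrho_\pm\in[1/3,2/3]$ such that $C_{\alpha,\nu_+}\ne C_{\alpha,\nu_-}$, where $\nu_\pm=\alpha/(1-\varrho_\pm)$. Take $\varrho:\mathbb R\to[1/3,2/3]$ with Lipschitz constant at most $2/9$ and
\[
\varrho(10^n\pm s)=\varrho_\pm\qquad(1\le s\le n,\ n=1,2,\dots).
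\]
Put $J(x)=\exp\int_0^{\log x}\varrho$. This function is concave, because $\varrho'\le\varrho(1-\varrho)$, and it corresponds to $j=-J''dx$. Define $m$ by $M(x)=x^2$ for $x\le1$ and $M=\hJ^{-1/\alpha}$ for $x\ge1$. Then (C) holds, and $f(t)=t^{-\alpha}$ for $t\ge1$.

Suppose that \eqref{L} holds, so that $h(t)=t^\alpha\Pi(t)$ varies slowly. Put $t_n^\pm=M(\exp(10^n\pm d_n))$. If $d_n\le n/2$ tends to infinity slowly enough, then $h(t_n^+)/h(t_n^-)\to1$. But $(t_n^\pm)$ is of type $\nu_\pm$. Theorem \ref{order} and Proposition \ref{seq} give $h(t_n^\pm)\to C_{\alpha,\nu_\pm}$, a contradiction.
\end{proof}

\subsection{The criterion is not necessary for power-law jumps}

In the coordinates \eqref{string},
\[
x^{-1-\alpha/\nu}dx=Q_0(\theta\tau)^{-1-\alpha/\nu}e^{V(\theta\tau)}e^{-\alpha\tau}d\tau.
\]
So $j_V$ is a multiple of this measure exactly when
\begin{equation}\label{N}
\cN(V):=V-\frac{1+\alpha/\nu}2\log Q_0-\frac12\log\Phi
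\end{equation}
is a constant function. The following proposition is proved in Appendix \ref{app}.

\begin{Prop}\label{symbol}
For $n\ne0$ we have $D\cN(0)e_n=\Sigma(\nu,n\theta)e_n$, where $\Sigma(\nu,-\omega)=\overline{\Sigma(\nu,\omega)}$. As $\omega\to\infty$, uniformly in non-integer $\nu\in(\nu_0,\nu_0+1]$,
\[
\Sigma(\nu,\omega)=1-\Lambda(\nu)\,\omega^{\nu_0-\nu}e^{i(\pi\nu/2-\pi/4-\omega\log4)}+O(1/\omega),\qquad\Lambda(\nu)=\frac{\sqrt\pi\,\Gamma(\nu-\alpha)}{2\,\Gamma(\alpha+1)}.
\]
\end{Prop}

By log-convexity of $\Gamma$,
\begin{equation}\label{big}
\Lambda(\nu_0)=\frac{\sqrt\pi\,\Gamma(\alpha+3/2)}{2\,\Gamma(\alpha+1)}\ge\frac{\sqrt\pi\,\Gamma(5/2)}{2\,\Gamma(2)}=\frac{3\pi}8>1.
\end{equation}
This inequality allows the two leading terms of $\Sigma$ to cancel.

\begin{proof}[Proof of Theorem \ref{counter} {\rm(ii)}]
Step 1: We choose the parameters. Let $k$ be a large integer, and let $\zeta$ range over the complex disc $|\zeta|\le k^{-1/2}$. Consider the equations
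\[
\theta\log4=2\pi k+\frac{\pi\nu}2-\frac\pi4-\arg(1-\zeta),\qquad\log\Lambda(\nu)-(\nu-\nu_0)\log\theta=\log|1-\zeta|.
\]
Substitute the first into the second. By \eqref{big}, the left side of the second is a positive constant at $\nu=\nu_0$. Its derivative on $[\nu_0,\nu_0+1]$ is $-\log k+O(1)$. So there is a unique solution $(\nu(\zeta),\theta(\zeta))$. It is continuous in $\zeta$, and $\theta\asymp k$ and $\nu-\nu_0\asymp1/\log k$ uniformly in $\zeta$. In particular $\nu$ is not an integer for large $k$. Proposition \ref{symbol} gives
\[
\Sigma(\nu,\theta)=\zeta+O(1/k),\qquad|\Sigma(\nu,n\theta)|\ge1-(1+k^{-1/2})2^{\nu_0-\nu}-O(1/k)\quad(|n|\ge2).
\]
The last expression is of order $1/\log k$. Fix $k$ so large that it is bounded below by a positive constant and that $|\Sigma(\nu,\theta)-\zeta|\le k^{-1/2}/2$ on the disc. Apply Proposition \ref{reg} with $\cK$ the image of the disc.

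Step 2: We solve for the modes $|n|\ge2$. Write $\cN(V)=\cN(0)+D\cN(0)V+\cR(V)$, and note that $\cN(0)$ is constant. By Cauchy's estimates, $\cR$ is jointly continuous in $(\zeta,V)$. On the ball $\|V\|\le5r$ it is $O(r^2)$ and has Lipschitz constant $O(r)$, uniformly in $\zeta$.

Seek $V=r(e_1+e_{-1})+W$, where $r>0$, the function $W$ is real, $W_0=W_{\pm1}=0$ and $\|W\|\le r$. The equations $\cN(V)_n=0$ for $|n|\ge2$ read
\[
W=-\sum_{|n|\ge2}\frac{\cR(V)_n}{\Sigma(\nu,n\theta)}e_n.
\]
For small $r$, the right side is a contraction of this set of functions $W$, uniformly in $\zeta$. It is continuous in $\zeta$ by dominated convergence. So it has a fixed point $W(\zeta)$ which is continuous in $\zeta$.

Step 3: We solve for the modes $\pm1$. For small $r$, the continuous map
\[
\zeta\mapsto\zeta-\Sigma(\nu(\zeta),\theta(\zeta))-r^{-1}\cR(V(\zeta))_1
\]
sends the disc into itself. By Brouwer's theorem it has a fixed point. There $\cN(V)_1=0$, and $\cN(V)_{-1}=0$ because $\cN(V)$ is real. We have found a real non-constant $V$ for which $j_V=c_1x^{-1-\alpha/\nu}dx$ with $c_1>0$.

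Step 4: Take $m$ from \eqref{string}. Put $j(dx)=x^{-1-\alpha/\nu}dx$ on $(1,\infty)$ and $j(dx)=dx/x$ on $(0,1]$. Then $J(x)=O(x|\log x|)$ at $0$, so (C) holds. By Proposition \ref{exact} and Chebyshev's inequality, $(0,1]$ contributes $O(t^{-2})$ to both $\int p_t\,dj$ and $\int p_t\,dj_V$. Hence
\[
\Pi(t)=c_1^{-1}\Gamma(\alpha)t^{-\alpha}+O(t^{-2}).
\]

By \eqref{string}, $dm/dx=x^{1/\nu-2}q(\log x)$ with $q$ positive, $C^1$ and periodic. Also $(dm/dx)\,x'(\tau)^2=e^\tau$. If $q$ were constant, this identity would give $x(\tau)=Ce^{\nu\tau}$, and $V$ would be constant. So $q$ is not constant, and $x^{-1/\nu}M(x)$ is a non-constant periodic function of $\log x$. Thus $M$ does not vary regularly. Since $\hJ\in\RV_{-\alpha/\nu}$, neither does $f$.
\end{proof}

\appendix
\section{Appendix: Asymptotics of the linearization}\label{app}

\begin{proof}[Proof of Proposition \ref{symbol}]
Step 1: Put $\omega=n\theta$, $z=i\omega$ and $\vartheta=y\,d/dy$. By the recursion for $Q_k$, the derivative of $\Psi$ at $V=0$ in the direction $e_n$ has the form $\Gamma(\nu)u_1(y)e_n$ with $u_1$ entire. Linearizing \eqref{ode} gives
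\[
\mathcal L_zu_1=z(\vartheta+\nu)u,\qquad\mathcal L_z:=(\vartheta+z)(\vartheta+z+\nu)+y.
\]
This determines $u_1$ in terms of $\nu$ and $z$. Since $\mathcal L_zu=z(2\vartheta+z+\nu)u$, we can write
\[
u_1=\frac u2+\frac{z(\nu-z)}2u_2,\qquad\mathcal L_zu_2=u.
\]
By \eqref{decay} and Cauchy's estimates, $u_2(y)=O(y^{-\alpha-1-\delta})$. So $\mu(s)=\int_0^\infty y^{s-1}u_2(y)dy$ is holomorphic in the strip $0<\operatorname{Re}s<\alpha+1+\delta$ and bounded in closed substrips. It stays bounded as $s\to z$, because $u_2$ is smooth at $0$ and $z\ne0$. From \eqref{N} we obtain $D\cN(0)e_n=\Sigma e_n$, where
\begin{equation}\label{Sig}
\Sigma=\frac34-\frac{\nu+\alpha}{2(\nu+z)}+\frac{z(z-\nu)}4\,\frac{\mu(\alpha+1)}{U(\alpha+1)}.
\end{equation}
The conjugation symmetry is clear. From now on let $\omega\ge1$ and $\nu\notin\mathbb Z$.

Step 2: We compute $\mu$. Taking Mellin transforms in $\mathcal L_zu_2=u$, with derivatives in the sense of distributions, gives
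\[
(z-s)(z+\nu-s)\mu(s)+\mu(s+1)=U(s)\qquad(0<\operatorname{Re}s<\alpha+\delta).
\]
The homogeneous equation is solved by $\mu_0(s)=\Gamma(s-z)/\Gamma(z+\nu+1-s)$. Therefore the increment of $\mu/\mu_0$ from $s$ to $s+1$ is
\[
\Delta(s):=\frac{U(s)}{\mu_0(s+1)}=\frac{\Gamma(s)\Gamma(z+\nu-s)}{\Gamma(\nu+1-s)\Gamma(s+1-z)}.
\]
In terms of rising factorials,
\begin{equation}\label{ratio}
\frac{\Delta(s+k)}{\Delta(s)}=\frac{(s)_k(s-\nu)_k}{(s+1-z)_k(s+1-z-\nu)_k}.
\end{equation}
For fixed $z$, the reflection formula and Stirling's formula give $\Delta(s)=O(|s|^{-2})$ as $s\to\infty$ in $\operatorname{Re}s\ge0$, at a positive distance from $z+\nu+\mathbb Z$. Hence
\[
\Omega(s):=\frac{\mu(s)}{\mu_0(s)}+\sum_{k\ge0}\Delta(s+k)
\]
extends to a meromorphic function of period $1$. It grows at most polynomially as $|\operatorname{Im}s|\to\infty$. Its poles are simple and lie in $z+\nu+\mathbb Z$, and the residue at each is the sum of the residues of $\Delta$ at $z+\nu+k$, $k\ge0$. Put
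\[
B=\frac{\Gamma(z)\Gamma(z+\nu)\Gamma(1-2z)}{\Gamma(1-z)\Gamma(\nu+1-z)}.
\]
Note that $1/\mu_0$ vanishes at $z$. By \eqref{ratio}, Gauss's summation theorem \cite[(15.4.20)]{NIST} and the reflection formula,
\begin{align*}
\Omega(z)&=\frac{\Gamma(z)\Gamma(\nu)}{\Gamma(\nu+1-z)}\,{}_2F_1(z,z-\nu;1-\nu;1)=B\,\frac{\sin\pi(z+\nu)}{\sin\pi\nu},\\
\operatorname*{Res}_{s=z+\nu}\Omega(s)&=-\frac{\Gamma(z+\nu)}{\Gamma(1-z)\Gamma(\nu+1)}\,{}_2F_1(z+\nu,z;\nu+1;1)=-B\,\frac{\sin\pi z}\pi.
\end{align*}
It follows that
\[
\Omega(s)=B\,\frac{\sin\pi(2z+\nu-s)}{\sin\pi(z+\nu-s)}.
\]
Indeed, the difference of the two sides is entire, periodic and of polynomial growth, and it vanishes at $z$. Consequently
\begin{equation}\label{formula}
\frac{\mu(s)}{U(s)}=\frac1{(z-s)(z+\nu-s)}\sum_{k\ge0}\frac{\Delta(s+k)}{\Delta(s)}+\frac{\mu_0(s)\Omega(s)}{U(s)}.
\end{equation}

Step 3: Set $s=\alpha+1$ and let $\omega\to\infty$. Since $|t|\le|t-z|$ for real $t$, formula \eqref{ratio} gives
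\[
\Big|\frac{\Delta(s+k)}{\Delta(s)}\Big|\le\frac{|s(s-\nu)|}{|s+k-z|\,|s+k-\nu-z|}\le\frac C{k^2+\omega^2}\qquad(k\ge1).
\]
So the first term of \eqref{formula} is $z^{-2}(1+O(1/\omega))$. In the second term, the ratio of sines is $e^{\pi\omega}(1+O(e^{-2\pi\omega}))$. For bounded real $t$, Stirling's formula reads
\[
\Gamma(t\pm i\omega)=\sqrt{2\pi}\,\omega^{t-1/2}e^{-\pi\omega/2}e^{\pm i(\omega\log\omega-\omega+\pi(t-1/2)/2)}(1+O(1/\omega)).
\]
Applying it to the seven gamma factors in $\mu_0(s)B$, we find
\[
\frac{\mu_0(s)\Omega(s)}{U(s)}=4\Lambda(\nu)\,\omega^{\nu_0-\nu-2}e^{i(\pi\nu/2-\pi/4-\omega\log4)}(1+O(1/\omega)).
\]
All these estimates are uniform in $\nu$. Substitution in \eqref{Sig} completes the proof.
\end{proof}

\end{document}
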